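\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}

\title{\bf A local Sidorenko theorem that is uniform\\ over regular bigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a bipartite graph with color classes $A$ and $B$ and with $m$
edges. For a bounded measurable function $W:[0,1]^2\to\R_+$, put
\[
t(F,W)=\int\prod_{\substack{ab\in E(F)\\ a\in A,\ b\in B}}W(x_a,x_b)
\prod_{v\in V(F)}dx_v .
\]
An $N\times N$ matrix defines a step function on $N^2$ equal squares. For the
adjacency matrix of a graph $G$, the integral is the homomorphism density
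$t(F,G)$. Sidorenko \cite{Sid} conjectured that
\begin{equation}\label{EQ:SID}
t(F,W)\ge t(K_2,W)^m ;
\end{equation}
a related conjecture of Erd\H{o}s and Simonovits appears in \cite{Sim}. The
inequality holds for many graphs $F$ (see, for example, \cite{CFS}), but a
counterexample was recently found \cite{OAI}. So one would like to know
for which $W$ it is true.

Lov\'asz \cite{Lov} proved that it is true near the constant function. If
$\int W=1$, then it suffices that $\|W-1\|_\infty\le 1/(4m)$, or that
$W\le2$ and the cut norm of $W-1$ is exponentially small in $m$. Fox and Wei
\cite{FW} determined all graphs, bipartite or not, with such a local
property. These neighborhoods shrink to a point as $F$ grows.

Part of the reason is a phase transition. Lov\'asz expands $t(F,1+U)$ as a
sum over subgraphs and shows that stars, cycles and complete bipartite graphs
outweigh all other terms. But already for a function $U$ of rank one with
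values $\pm\eps$, this sum is the partition function of an Ising model. On
large $d$-regular graphs the model orders when $\eps$ is about $1/d$, and from
there on very large subgraphs dominate. A neighborhood that does not depend on
$F$ must contain such transitions for every large $d$. Results valid for all
$F$ are known for special targets that admit a correlation inequality. These
include $2\times2$ matrices, by Ruozzi's theorem on log-supermodular models
\cite{Ruo} (see \cite{Csi}), and complete graphs \cite{CL}.

We prove that one neighborhood serves for all regular bipartite graphs at once.

\begin{theorem}\label{THM:INTRO}
There is an absolute constant $c>0$ such that \eqref{EQ:SID} holds for every
regular bipartite graph $F$, of any size and any degree, in each of the
following cases:

\smallskip
{\rm(a)} $W$ is given by an $N\times N$ matrix with entries in
$[1,1+cN^{-15}]$;

\smallskip
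{\rm(b)} $W-1$ has norm at most $c$ in the space $C^{15}([0,1]^2)$.

\smallskip\noindent
If $F$ contains a cycle, then equality holds only for constant $W$.
\end{theorem}

Both parts follow from a statement about arbitrary measurable $W$, Theorem
\ref{THM:MAIN}. It also covers graphs whose maximum degree $\Delta$ is at most
a constant times their average degree. For arbitrary bipartite graphs it gives
a radius of order $\Delta^{-1/2}$ in any fixed direction, which is far beyond
the transition. The result stops short of the strongest possible statement in
two ways. We do not obtain a uniform neighborhood in the $L_\infty$ norm, since
our radius depends on the ratio of two norms of the perturbation. Nor do we
obtain a uniform radius for graphs with very unequal degrees.

We do not expand into subgraphs. Instead we take a minimal counterexample, a
random configuration $X$ on it, and a suitable node $v$. We then estimate how
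much is learned about $X_v$ by revealing $X$ at all nodes that are joined to
$v$ by more than one shortest path. Minimality implies that the paths
contribute to this information no more than they would separately. On the
other hand, two paths ending at the same node carry the same signal, so
together they contribute more. The recursion along a tree that we use is belief
propagation (see \cite{MM}), and the lower bound is a version of H\'ajek's
projection argument \cite{Haj}. Normalizing $W$ by its degrees follows Li and
Szegedy \cite{LS}.

\subsection{Notation}

A {\it bigraph} is a finite simple bipartite graph with a fixed bipartition
$(A,B)$. We write $\Delta$ for its maximum degree and $d$ for its average
degree. The letter $C$ and the symbol $O(\cdot)$ always refer to absolute
constants. For a real number $t$, let $[t]=\min(1,|t|)$.

We work on two probability spaces $\Omega_A$ and $\Omega_B$, and write
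$\Omega_v$ for the one belonging to the class of $v$. Integrals, norms and
probability densities refer to these measures. A {\it kernel} is a bounded
measurable function $U$ on $\Omega_A\times\Omega_B$, whose two arguments we
write in either order. It acts on functions on either space by
$Uf(x)=\int U(x,y)f(y)\,dy$. The kernel of the $k$-th iterate is $U^k$, and
$U^0$ is the identity operator. We call $U$ {\it balanced} if $U1=0$ on both
spaces.

\subsection{Norms}

For a balanced kernel $U$ with singular values $\sigma_1\ge\sigma_2\ge\dots$
and $\sigma_1>0$, put
\[
\eps=\sup|U|,\qquad \lambda=\sigma_1,\qquad K=\eps/\lambda\ge1,\qquad
\chi_k=\sum_i\sigma_i^{2k}.
\]
Thus $\chi_k$ is the density in $U$ of the cycle of length $2k$. For $k\ge1$
we have
\begin{equation}\label{EQ:NORMS}
\|U^k(\cdot,y)\|_2\le K\lambda^k,\qquad |U^k(x,y)|\le K^2\lambda^k,\qquad
\iint U^k(x,y)^2\,dx\,dy=\chi_k\ge\lambda^{2k}.
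\end{equation}
In particular, $\|U^kf\|_2\le K\lambda^k\|f\|_1$.

For a positive probability density $p$, let $J(p)=\int(p-1)\log p$. Then
\begin{equation}\label{EQ:J}
\|p-1\|_1^2\le J(p),\qquad \int4(\sqrt p-1)^2\le J(p),\qquad
\int(1+p)[\log p]^2\le CJ(p).
\end{equation}
The last two inequalities hold pointwise for the integrands. The first follows
by Cauchy--Schwarz from $(t-1)/\log t\le(t+1)/2$.

\section{Weighted densities for balanced kernels}

In this section $U$ is a balanced kernel with $\lambda>0$ and $\eps\le1/2$,
and $W=1+U$. A {\it weighting} of a bigraph $F$ is a family $\phi$ of bounded
measurable functions $\phi_v:\Omega_v\to\R$ with $\int\phi_v=0$. Define
\[
t(F,W,\phi)=\int\prod_{uv\in E(F)}W(x_u,x_v)\prod_{v\in V(F)}e^{\phi_v(x_v)}\,dx .
\]

Large average degree is easy to handle by a mean field estimate.

\begin{prop}\label{PROP:LARGE}
If $\eps K^3\le1/2$ and $d\lambda>4$, then $t(F,W,\phi)>1$.
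\end{prop}

\begin{proof}
Choose unit vectors $f\in L_2(\Omega_A)$ and $g\in L_2(\Omega_B)$ with
$Ug=\lambda f$ and $Uf=\lambda g$. They have mean zero and are bounded by $K$.
For a sign $\sigma=\pm1$, sample the nodes independently, with density
$1+\sigma f/K$ in $A$ and $1+\sigma g/K$ in $B$. Each of these densities $q$
has $\int q\log q\le\int q(q-1)=K^{-2}$. Since $\log W\ge U-\eps^2$, the mean
of $\log W$ on an edge is at least $\lambda K^{-2}-\eps^2\ge\lambda K^{-2}/2$.
The mean of $\phi_v$ is odd in $\sigma$. Applying Jensen's inequality and
averaging over the two signs, we get
\[
\log t(F,W,\phi)\ge K^{-2}\bigl(\tfrac12\lambda|E(F)|-|V(F)|\bigr)>0.\qedhere
\]
\end{proof}

The main work is in the following bound.

\begin{theorem}\label{THM:SMALL}
There is an absolute constant $c_0>0$ such that if
$\Delta\eps^2K^{14}\le c_0$, then $t(F,W,\phi)\ge1$ for every weighting
$\phi$. The inequality is strict if $F$ contains a cycle.
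\end{theorem}

The proof takes the rest of this section. Put $\eta=\Delta\eps^2$. Then
$\eps\le\sqrt\eta$, and we may assume that $K^7\sqrt\eta$ is smaller than any
given absolute constant.

\subsection{Minimal counterexamples}

If $F$ is a forest, then $\prod W(x_u,x_v)$ is a probability density whose
one-node marginals all equal $1$. So $t(F,W,\phi)\ge1$ by Jensen's inequality.

Suppose that $F$ contains a cycle and $t(F,W,\phi)\le1$. Consider all spanning
subgraphs of $F$ that contain a cycle, together with all weightings
$(\tau_v\phi_v)$ with $0\le\tau_v\le1$. Choose a pair with the smallest
weighted density, and call it $(F,\phi)$ again. Let $X=(X_v)$ be a random
configuration whose probability density is proportional to the integrand of
$t(F,W,\phi)$.

Deleting an edge $uv$ multiplies $t(F,W,\phi)$ by $\E(1/W(X_u,X_v))$. This
cannot decrease it, even if a forest remains. Scaling down $\phi_v$ cannot
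decrease it either. Hence, for all edges $uv$ and nodes $v$,
\begin{equation}\label{EQ:MIN}
\E\,\frac{U(X_u,X_v)}{W(X_u,X_v)}\le0,\qquad \E\,\phi_v(X_v)\le0 .
\end{equation}
We show that \eqref{EQ:MIN} is impossible.

\subsection{Messages along a tree}

Let $T$ be an induced subtree of $F$ with root $v$, and let
$\xi=(X_w:w\notin T)$. The {\it children} of $u\in T$ are all its neighbors in
$F$ other than its parent, so a child may lie outside $T$. Sums over $b$ run
over the children of $u$. Working towards the root, define functions on
$\Omega_u$, depending on $\xi$, by
\[
m_{bu}=\begin{cases}U(\cdot,X_b),& b\notin T,\\ U(p_b-1),& b\in T,\end{cases}
\qquad
\ell_u=\phi_u+\sum_b\log(1+m_{bu}),\qquad p_u=\frac{e^{\ell_u}}{\int e^{\ell_u}} .
\]
The {\it messages} $m_{bu}$ have mean zero and are bounded by $\eps$, so
\[
Q_u:=\sum_b\|m_{bu}\|_\infty^2\le\eta .
\]

Integrating out the tree from below gives the following facts. Given $\xi$,
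the variable $X_v$ has density $p_v$. Given $\xi$ and $X_u$, the variables
$X_b$ at the children of $u$ are independent, and for $b\in T$ the density of
$X_b$ is $p_b(y)W(X_u,y)/(1+m_{bu}(X_u))$. Consequently, given $\xi$, the
density of any $X_u$ $(u\in T)$ lies between $p_u/2$ and $2p_u$. Moreover, for
every child $b$ and every $x\in\Omega_u$, including $x=X_u$,
\begin{equation}\label{EQ:COND}
\E\Bigl(\frac{U(x,X_b)}{W(X_u,X_b)}\Bigm|\xi,X_u\Bigr)
=\frac{m_{bu}(x)}{1+m_{bu}(X_u)} .
\end{equation}

The next lemma is the only place where we use \eqref{EQ:MIN}.

\begin{lemma}\label{LEM:ROOT}
At the root we have $\E J(p_v)\le2\,\E Q_v$ and
\[
\E J(p_v)\le\sum_b\E\|m_{bv}\|_2^2+C\sqrt\eta\;\E Q_v .
\]
\end{lemma}

\begin{proof}
We drop the index $v$. By \eqref{EQ:MIN} and \eqref{EQ:COND},
\[
0\ge\E\int p\Bigl(\phi+\sum_b\frac{m_b}{1+m_b}\Bigr)
=\E\Bigl(\int p\ell-\frac12\sum_b\int pm_b^2+O(\eps Q)\Bigr).
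\]
Here $\int p\ell=J(p)+\int\ell$ and
$\int\ell=-\frac12\sum_b\|m_b\|_2^2+O(\eps Q)$. Furthermore,
\[
\sum_b\int(p-1)m_b^2\le\|p-1\|_1Q\le\sqrt{\eta J(p)Q}\le\sqrt\eta\,(J(p)+Q).
\]
So $\E J(p)\le\sum_b\E\|m_b\|_2^2+C\sqrt\eta\,(\E J(p)+\E Q)$. Since
$\sum_b\|m_b\|_2^2\le Q$, both assertions follow.
\end{proof}

Let $q_z$ be the conditional density of $X_z$ given all other variables.
Applying the lemma to the one-node tree $\{z\}$, we get
\begin{equation}\label{EQ:WEAK}
\E\|q_z-1\|_1^2\le2\eta .
\end{equation}

For a bounded function $\ell$ and $p=e^\ell/\int e^\ell$, define
\[
D(\ell)=\iint(1+p(x))\,[\ell(x)-\ell(y)]^2\,dx\,dy\le2 .
\]

\begin{lemma}\label{LEM:LIN}
We have $\|p-1\|_1^2\le4D(\ell)$. Furthermore,
$\|p-1-g\|_1\le CD(\ell)$, where $g(x)=\int\sin(\ell(x)-\ell(y))\,dy$.
\end{lemma}

\begin{proof}
Put $\theta=\ell(x)-\ell(y)$ and $D=D(\ell)$. Then
$p(x)-p(y)=(p(x)+p(y))\tanh(\theta/2)$. Integrating in $y$ and using
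Cauchy--Schwarz, we get
\[
(p(x)-1)^2\le(p(x)+1)\int(p(x)+p(y))[\theta]^2\,dy .
\]
So $\int(p-1)^2/(p+1)\le2D$. By Cauchy--Schwarz again, this gives the first
assertion, and also $\iint|p(x)-1|\,[\theta]\le2D$. Since
$\tanh(\theta/2)=\frac12\sin\theta+O([\theta]^2)$, we have
\[
|p(x)-p(y)-\sin\theta|\le\bigl(|p(x)-1|+|p(y)-1|\bigr)[\theta]
+C(p(x)+p(y))[\theta]^2 .
\]
Integration gives the second assertion.
\end{proof}

We write $D_u=D(\ell_u)$ and $Y_u=Q_u+D_u$.

\subsection{Trees of unique shortest paths}

For a node $v$, let $T(v)$ be the set of nodes joined to $v$ by exactly one
shortest path, including $v$ itself. Write $k(u)$ for the distance of $u$ from
$v$. A node $u\ne v$ of $T(v)$ has exactly one neighbor at distance $k(u)-1$,
and this neighbor is in $T(v)$. Since $F$ is bipartite, all its other
neighbors are at distance $k(u)+1$. So $T(v)$ induces a tree, which we root at
$v$.

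The {\it boundary} of $T(v)$ consists of the nodes $z\notin T(v)$ that have
$\nu_z\ge1$ neighbors in $T(v)$. All these neighbors are at distance $k(z)-1$
from $v$. Sums over $z$ run over the boundary, and we put
\[
L=\sum_z\nu_z\lambda^{2k(z)} .
\]
If $v$ lies on a cycle, then $L>0$.

\begin{lemma}\label{LEM:COLLIDE}
We have $\sum_z(\nu_z-1)\lambda^{2k(z)}\ge L/3$.
\end{lemma}

\begin{proof}
Let $\nu_z=1$. Among the nodes outside $T(v)$ that lie on shortest paths from
$v$ to $z$, let $z_0$ be one nearest to $v$. All neighbors of $z_0$ at distance
$k(z_0)-1$ belong to $T(v)$, and so $\nu_{z_0}\ge2$. Thus $z$ is at some
distance $j\ge1$ from $z_0$, and $k(z)=k(z_0)+j$. For given $z_0$ and $j$ there
are at most $\Delta^j$ such nodes $z$. Since $\Delta\lambda^2\le\eta$, the
nodes with $\nu_z=1$ contribute at most $2\eta L$ to $L$. For the others,
$\nu_z-1\ge\nu_z/2$.
\end{proof}

Let $s$ be the maximum, over all nodes $w$, of the value of $\E Q_w$ at the
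root of $T(w)$. Thus $s\le\eta$. From now on, {\it $v$ is a node attaining this
maximum, and $T=T(v)$}. If $s=0$, we choose $v$ on a cycle.

\subsection{Comparing two trees}

At a node $u\in T$ far from $v$, the incoming messages can be much larger than
$\sqrt s$. We show that they nevertheless behave like independent variables,
up to an error $O(s)$. The reason is that the expectation of a product of
messages does not depend on the tree, and so it can be computed in $T(u)$. Put
\[
a_u=\sum_b\E\|m_{bu}\|_2^2,\qquad e_u=s+\E Y_u^{3/2}.
\]

\begin{lemma}\label{LEM:COMPARE}
For every $u\in T$ the following hold.

\smallskip
{\rm(a)} $\E D_u\le C(\E Q_u+s)$ and $\E D_u\le C(a_u+e_u)$.

\smallskip
{\rm(b)} $\E D_u^2\le C(\E Q_u^2+s)$.

\smallskip
{\rm(c)} For every $j\ge1$,
\[
\E\|U^j(p_u-1)\|_2^2=\sum_b\E\|U^jm_{bu}\|_2^2+O(K^2\lambda^{2j}e_u).
\]
\end{lemma}

\begin{proof}
We drop the index $u$ from $m_{bu},\ell_u,p_u,Q_u,D_u$. Consider a functional
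$\Lambda f=\sum_{r=1}^4\beta_rf(x_r)$ with $\sum\beta_r=0$ and $|\beta_r|\le2$.
The $x_r$ are fixed points of $\Omega_u$, except that we also allow $x_1=X_u$.
Put
\[
w_b=\frac{\Lambda m_b}{1+m_b(X_u)},\qquad
\vartheta=\Lambda\phi_u+\sum_bw_b,\qquad R=\frac12\sum_bw_b^2,
\]
\[
\Pi=\operatorname{Re}\Bigl(e^{i\Lambda\phi_u}\prod_b(1+iw_b)\Bigr).
\]
Since $w_b=O(\|m_b\|_\infty)$, we have
\begin{equation}\label{EQ:THETA}
\vartheta=\Lambda\ell+O(Q),\qquad R=\frac12\sum_b(\Lambda m_b)^2+O(Q^{3/2}).
\end{equation}
For small real $w$, the real part of $\log(1+iw)$ is $w^2/2+O(w^4)$ and the
imaginary part is $w+O(|w|^3)$. Hence
\begin{equation}\label{EQ:PI}
\Pi=e^{R+O(Q^2)}\cos\bigl(\vartheta+O(Q^{3/2})\bigr)
=\cos\vartheta+R+O\bigl(Q^2+Q[\vartheta]^2\bigr).
\end{equation}

By \eqref{EQ:COND} and conditional independence, $\E\Pi$ does not change if
every $w_b$ is replaced by $\Lambda U(\cdot,X_b)/W(X_u,X_b)$. The resulting
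expression does not refer to the tree. So $\E\Pi=\E\Pi^*$, where $\Pi^*$ is
formed with the same nodes $b$ from the messages of $T(u)$. Let $p^*$ and $Q^*$
be the quantities at the root of $T(u)$. At most one neighbor of $u$ is missing
from the product, so the analogue of $\vartheta$ is
$\Lambda\log p^*+O(\sqrt{Q^*})$. Thus \eqref{EQ:PI} gives
\[
|\Pi^*-1|\le C\Bigl(Q^*+\sum_r[\log p^*(x_r)]^2\Bigr).
\]
In $T(u)$, the conditional density of $X_u$ is $p^*$. By \eqref{EQ:J} and Lemma
\ref{LEM:ROOT}, integration over the fixed points $x_r$ yields
\begin{equation}\label{EQ:KEY}
\int|\E\Pi-1|=O(s).
\end{equation}

For (a) and (b), take $\Lambda f=f(x_1)-f(x_2)$. Let $\bar\E$ denote
expectation together with integration over the fixed points, in either of the
two cases ($x_1$ fixed, or $x_1=X_u$). Given $\xi$, the density of $X_u$ is at
least $p/2$. Also $D^2\le2\iint(1+p(x))[\ell(x)-\ell(y)]^4$. So by
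\eqref{EQ:THETA} it suffices to bound $\bar\E[\vartheta]^2$ and
$\bar\E[\vartheta]^4$ in both cases. Applying \eqref{EQ:PI} and \eqref{EQ:KEY}
to $\tau\Lambda$ with $0\le\tau\le2$, we get
\begin{equation}\label{EQ:COS}
\bar\E(1-\cos\tau\vartheta)=\tau^2\,\bar\E R
+O\bigl(s+\E Q^2+\bar\E(Q[\vartheta]^2)\bigr).
\end{equation}
Now $\int_0^1(1-\cos\tau t)\,d\tau\ge[t]^2/C$ and $Q\le\eta$. Hence
\[
\bar\E[\vartheta]^2\le C(\bar\E R+s+\E Q^2).
\]
We have $\bar\E R\le C\,\E Q$. By Lemma \ref{LEM:LIN} we also have
\[
\bar\E R\le C\sum_b\E\int(1+p)m_b^2\le C\bigl(a_u+\E(Q\sqrt D)\bigr).
\]
This proves (a).

Next we use the identity $4(1-\cos t)-(1-\cos2t)=2(1-\cos t)^2$. In the
corresponding combination of \eqref{EQ:COS} for $\tau$ and $2\tau$, the terms
with $R$ cancel. Integrating over $0\le\tau\le1$, we get
\[
\bar\E[\vartheta]^4\le C\bigl(s+\E Q^2+\bar\E(Q[\vartheta]^2)\bigr).
\]
The last term can be absorbed by the inequality of arithmetic and geometric
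means. This proves (b).

For (c), let $H(x_1,x_3)=\langle U^j(\cdot,x_1),U^j(\cdot,x_3)\rangle$, so that
$|H|\le K^2\lambda^{2j}$. Put $\theta_{12}=\ell(x_1)-\ell(x_2)$ and
$\theta_{34}=\ell(x_3)-\ell(x_4)$. By Lemma \ref{LEM:LIN},
\[
\|U^j(p-1)\|_2^2=\int H(x_1,x_3)\sin\theta_{12}\sin\theta_{34}\,dx_1\cdots dx_4
+O(K^2\lambda^{2j}D^{3/2}).
\]
Let $\Lambda_\pm f=f(x_1)-f(x_2)\pm(f(x_3)-f(x_4))$. Then
$2\sin\theta_{12}\sin\theta_{34}=\cos\Lambda_-\ell-\cos\Lambda_+\ell$. By
\eqref{EQ:THETA} and \eqref{EQ:PI},
\[
\cos\Lambda_\pm\ell=\Pi_\pm-\frac12\sum_b(\Lambda_\pm m_b)^2
+O\bigl(Q^{3/2}+Q[\theta_{12}]+Q[\theta_{34}]\bigr).
\]
Together with \eqref{EQ:KEY}, this shows that
$\E(\sin\theta_{12}\sin\theta_{34})$ equals
\[
\sum_b\E\bigl((m_b(x_1)-m_b(x_2))(m_b(x_3)-m_b(x_4))\bigr)
\]
up to an error whose $L_1$ norm in $x_1,\dots,x_4$ is $O(e_u)$. Multiply by
$H$, integrate, and use $\int m_b=0$.
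\end{proof}

\subsection{The main bounds}

For $u\in T$ and a boundary node $z$, let $n(u,z)$ be the number of neighbors
of $z$ among $u$ and its descendants in $T$. Let $n_j(u)$ be the sum of
$n(u,z)$ over the boundary nodes with $k(z)=k(u)+j$. Then $n_j(u)\le\Delta^j$,
and for all $j,k\ge1$,
\begin{equation}\label{EQ:COUNT}
\sum_{u\in T}\lambda^{2k(u)+2j}n_j(u)\le L,\qquad
\sum_{u\in T:\,k(u)=k}\lambda^{2k}\le\eta^k .
\end{equation}
By Lemma \ref{LEM:LIN}, $\|m_{bu}\|_\infty^2\le4\eps^2D_b$ for $b\in T$. So
\begin{equation}\label{EQ:QREC}
Q_u\le\eps^2n_1(u)+4\eps^2\sum_{b\in T}D_b .
\end{equation}

We start with a crude estimate. It loses a factor of order $K^2$ at every
level of the tree, but this is harmless in terms of degree higher than one.

\begin{lemma}\label{LEM:CRUDE}
There is an absolute constant $C_1\ge4$ such that the numbers
$\omega_u=\sum_{j\ge1}n_j(u)(C_1\eps^2)^j$ satisfy
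\[
\E Y_u\le C(\omega_u+s),\qquad \E Y_u^2\le C(\omega_u^2+s),\qquad
\sum_{u\in T}\lambda^{2k(u)}\omega_u^{3/2}\le CK^2\sqrt\eta\,L .
\]
\end{lemma}

\begin{proof}
We have $\omega_u=C_1\eps^2(n_1(u)+\sum_{b\in T}\omega_b)$. Using
\eqref{EQ:QREC}, Lemma \ref{LEM:COMPARE}(a,b) and Minkowski's inequality, we
get by induction towards the root that
\[
\E Q_u\le\omega_u+s,\qquad (\E Q_u^2)^{1/2}\le\omega_u+\sqrt s ,
\]
if $C_1$ is large enough. Indeed, in the induction step the terms $s$ and
$\sqrt s$ coming from the children are multiplied by $O(\eta)$ in total. The
first two assertions now follow from Lemma \ref{LEM:COMPARE}(a,b).

The $j$-th term of $\omega_u$ is at most $(C_1\eta)^j$. So by convexity,
\[
\omega_u^{3/2}\le\sum_{j\ge1}2^{j/2}\bigl(n_j(u)(C_1\eps^2)^j\bigr)^{3/2}
\le\sum_{j\ge1}n_j(u)\lambda^{2j}(CK^2\sqrt\eta)^j .
\]
The last assertion follows by \eqref{EQ:COUNT}.
\end{proof}

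\begin{lemma}\label{LEM:UPPER}
We have $s\le CK^4L$ and
\[
\E J(p_v)\le\sum_z\nu_z\chi_{k(z)}+CK^6\sqrt\eta\,L .
\]
\end{lemma}

\begin{proof}
Let $S=\sum_{u\in T\setminus\{v\}}\lambda^{2k(u)}e_u$. We first show that $S$
is small compared with $L$.

For a child $b\in T$ of $u$, Lemma \ref{LEM:COMPARE}(c) with $j=1$ gives
$\E\|m_{bu}\|_2^2\le\lambda^2(a_b+CK^2e_b)$. For a child $b\notin T$ we have
$\|m_{bu}\|_2^2\le K^2\lambda^2$. Summing these bounds over level $k$ and all
deeper levels, we get
\[
\lambda^{2k}\sum_{k(u)=k}a_u\le CK^2(L+S)\qquad(k\ge0).
\]
By the second part of Lemma \ref{LEM:COMPARE}(a), the same bound holds for
$\E D_u$ in place of $a_u$ when $k\ge1$. By \eqref{EQ:QREC}, it holds for
$\E Q_u$ when $k\ge0$, with $K^4$ in place of $K^2$. Since $s=\E Q_v$, we
conclude that
\begin{equation}\label{EQ:LEVEL}
s\le CK^4(L+S),\qquad \lambda^{2k}\sum_{k(u)=k}\E Y_u\le CK^4(L+S)\quad(k\ge1).
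\end{equation}

Note that $\omega_u\sqrt{\omega_u+s}\le2\omega_u^{3/2}+s^{3/2}$. So
Cauchy--Schwarz and Lemma \ref{LEM:CRUDE} give
\[
\E Y_u^{3/2}\le C(\E Y_u)^{1/2}(\omega_u+\sqrt s)
\le C\bigl(\omega_u^{3/2}+s+\sqrt{s\,\E Y_u}\bigr).
\]
By Cauchy--Schwarz, \eqref{EQ:COUNT} and \eqref{EQ:LEVEL},
\[
\lambda^{2k}\sum_{k(u)=k}\sqrt{s\,\E Y_u}\le CK^4\eta^{k/2}(L+S)\qquad(k\ge1).
\]
Summing over $k$ and using Lemma \ref{LEM:CRUDE}, we get
$S\le CK^4\sqrt\eta\,(L+S)$. Therefore $S\le CK^4\sqrt\eta\,L$ and
$s\le CK^4L$.

Now we compute $a_v$ accurately. For a child $b\in T$ of $u$ we have
$U^{k(u)}m_{bu}=U^{k(b)}(p_b-1)$. For a child $z\notin T$ we have
$U^{k(u)}m_{zu}=U^{k(z)}(\cdot,X_z)$. Applying Lemma \ref{LEM:COMPARE}(c) with
$j=k(b)$ at every $b\in T\setminus\{v\}$, we get
\[
a_v=\sum_z\nu_z\,\E\|U^{k(z)}(\cdot,X_z)\|_2^2+O(K^2S).
\]
By \eqref{EQ:NORMS} and \eqref{EQ:WEAK}, the expectation on the right is
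$\chi_{k(z)}+O(K^2\lambda^{2k(z)}\sqrt\eta)$. Lemma \ref{LEM:ROOT} completes
the proof.
\end{proof}

\begin{lemma}\label{LEM:LOWER}
We have
\[
\E J(p_v)\ge\sum_z(2\nu_z-1)\chi_{k(z)}-CK^7\sqrt\eta\,L .
\]
\end{lemma}

\begin{proof}
We use the following elements of $L_2(\Omega_v)$:
\[
f=2(\sqrt{p_v}-1),\qquad \gamma_z(x)=U^{k(z)}(\cdot,x),\qquad
g_z=\gamma_z(X_z)-\int\gamma_z(x)q_z(x)\,dx .
\]
By \eqref{EQ:J},
\begin{equation}\label{EQ:PROJ}
\E J(p_v)\ge\E\|f\|_2^2\ge2\sum_z\E\langle f,g_z\rangle
-\E\Bigl\|\sum_zg_z\Bigr\|_2^2 .
\end{equation}

Fix $z$, and let $X'$ be obtained from $X$ by resampling $X_z$ with density
$q_z$. Then $X'$ has the same distribution as $X$. Primes denote quantities
computed from $X'$. Put $\Gamma_z=\gamma_z(X_z')-\gamma_z(X_z)$. For every
bounded function $\Ph$ of $X$ with values in $L_2(\Omega_v)$,
\begin{equation}\label{EQ:RESAMPLE}
\E\langle\Phi,g_z\rangle=\tfrac12\E\langle\Phi'-\Phi,\Gamma_z\rangle .
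\end{equation}

{\bf The quadratic term.} By \eqref{EQ:NORMS} and \eqref{EQ:WEAK},
\[
\E\|g_z\|_2^2=\tfrac12\E\|\Gamma_z\|_2^2
=\chi_{k(z)}+O(K^2\lambda^{2k(z)}\sqrt\eta).
\]
Let $y\ne z$ be another boundary node. If $y$ is not adjacent to $z$, then
$g_y$ does not depend on $X_z$, and so $\E\langle g_y,g_z\rangle=0$. If it is,
then $\|q_y'-q_y\|_1=O(\eps)$, and \eqref{EQ:RESAMPLE} gives
$|\E\langle g_y,g_z\rangle|\le C\eps K^2\lambda^{k(y)+k(z)}$. In this case
$|k(y)-k(z)|=1$. Charging each adjacent pair to the node nearer to $v$, we see
that these terms add up to $O(K^2\Delta\eps\lambda L)$. Hence
\begin{equation}\label{EQ:QUAD}
\E\Bigl\|\sum_zg_z\Bigr\|_2^2=\sum_z\chi_{k(z)}+O(K^2\sqrt\eta\,L).
\end{equation}

{\bf The linear term.} We follow the change of $X_z$ up to the root. For
$u\in T$, put
\[
\delta_u=\sum_b(m'_{bu}-m_{bu}),\qquad
\rho_u=\sum_b\|m'_{bu}-m_{bu}\|_\infty,\qquad h=\ell_u'-\ell_u .
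\]
Then $\|h\|_\infty\le2\rho_u$ and
$\|h-\delta_u\|_\infty\le C\rho_u(\sqrt{Q_u}+\sqrt{Q_u'})$. For $0\le t\le1$,
let $\pi_t$ be the density proportional to $e^{\ell_u+th}$. Then
\[
\frac{d}{dt}\pi_t=\pi_t\Bigl(h-\int\pi_th\Bigr),\qquad
\frac{d}{dt}\,2\sqrt{\pi_t}=\sqrt{\pi_t}\Bigl(h-\int\pi_th\Bigr).
\]
In particular $\|p_u'-p_u\|_1\le4\rho_u$, and so by induction
\begin{equation}\label{EQ:RHO}
\rho_u\le n(u,z)(4\eps)^{k(z)-k(u)} .
\end{equation}
If $k(z)=k(u)+1$, then $n(u,z)\le1$, and always $n(u,z)\le\Delta$. So
$\rho_u\le1$, and therefore $\pi_t\le C\min(p_u,p_u')$. It follows that
$D(\ell_u+th)\le C(D_u+D_u')$. By Lemma \ref{LEM:LIN},
\[
\|\sqrt{\pi_t}-1\|_1\le\|\pi_t-1\|_1\le C(\sqrt{D_u}+\sqrt{D_u'}).
\]
Define $r_u$ by $p_u'-p_u=\delta_u+r_u$ for $u\ne v$, and by
$f'-f=\delta_v+r_v$ for the root. Integrating the derivatives above and using
$\int\delta_u=0$, we get
\[
\|r_u\|_1\le C\rho_u(\sqrt{Y_u}+\sqrt{Y_u'}).
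\]
So by \eqref{EQ:RHO} and Lemma \ref{LEM:CRUDE},
\[
\E\|r_u\|_1\le Cn(u,z)(4\eps)^{k(z)-k(u)}\sqrt{\omega_u+s}.
\]
For a child $b\in T$ we have $m'_{bu}-m_{bu}=U(\delta_b+r_b)$. Unwinding this
recursion gives
\[
f'-f=\nu_z\Gamma_z+\sum_{u\in T}U^{k(u)}r_u .
\]
We substitute this into \eqref{EQ:RESAMPLE}. By \eqref{EQ:NORMS},
$\|\Gamma_z\|_\infty\le2K^2\lambda^{k(z)}$ and
$\|U^{k(u)}r_u\|_1\le K\lambda^{k(u)}\|r_u\|_1$. So the total contribution of
the remainders to $\sum_z\E\langle f,g_z\rangle$ is, in absolute value, at most
\begin{align*}
CK^3\sum_{u\in T}\lambda^{2k(u)}\sqrt{\omega_u+s}\sum_{j\ge1}n_j(u)(4\eps\lambda)^j
&\le CK^3\sum_{u\in T}\lambda^{2k(u)}\bigl(\omega_u^{3/2}+s^{3/2}\bigr)\\
&\le CK^7\sqrt\eta\,L .
\end{align*}
The last step uses Lemma \ref{LEM:CRUDE}, \eqref{EQ:COUNT} and
$s^{3/2}\le\sqrt\eta\,s\le CK^4\sqrt\eta\,L$. Thus
\[
\sum_z\E\langle f,g_z\rangle=\sum_z\nu_z\chi_{k(z)}+O(K^7\sqrt\eta\,L).
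\]
With \eqref{EQ:PROJ} and \eqref{EQ:QUAD}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:SMALL}]
We have $L>0$. This follows from Lemma \ref{LEM:UPPER} if $s>0$, and from the
choice of $v$ if $s=0$. Lemmas \ref{LEM:COLLIDE}, \ref{LEM:UPPER} and
\ref{LEM:LOWER} and the inequality $\chi_k\ge\lambda^{2k}$ give
\[
\frac L3\le\sum_z(\nu_z-1)\chi_{k(z)}\le CK^7\sqrt\eta\,L .
\]
This is a contradiction if $c_0$ is small enough.
\end{proof}

\section{The uniform local theorem}

Let $W:[0,1]^2\to\R_+$ be measurable and bounded away from $0$ and $\infty$.
By homogeneity we may assume that $\int W=1$. Put
\[
\alpha(x)=\int W(x,y)\,dy,\qquad \beta(y)=\int W(x,y)\,dx,\qquad
U(x,y)=\frac{W(x,y)}{\alpha(x)\beta(y)}-1 .
\]
Then $U$ is a balanced kernel with respect to the probability measures
$\alpha(x)\,dx$ and $\beta(y)\,dy$. We call it the {\it balanced part} of $W$,
and $\eps,\lambda,K$ now refer to it. If all degrees of $W$ equal $1$, then
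$U=W-1$.

If $\lambda=0$, then $t(F,W)$ is a product of moments of $\alpha$ and $\beta$.
So it is at least $1$, and if $F$ contains a cycle, then equality forces $W$ to
be constant almost everywhere. We therefore assume that $\lambda>0$.

\begin{theorem}\label{THM:MAIN}
There is an absolute constant $c_1>0$ such that $t(F,W)\ge1$ whenever the
bigraph $F$ and the balanced part of $W$ satisfy one of the following
conditions:

\smallskip
{\rm(a)} $\Delta\le Md$ and $M\eps K^{15}\le c_1$, for some $M\ge1$;

\smallskip
{\rm(b)} $\Delta\eps^2K^{14}\le c_1$.

\smallskip\noindent
The inequality is strict if $F$ contains a cycle.
\end{theorem}

\begin{proof}
We may delete isolated nodes, since this can only increase $d$. Let $d_v$ be
the degree of $v$. Let $\psi_v=(d_v-1)\log\alpha$ for $v\in A$, and
$\psi_v=(d_v-1)\log\beta$ for $v\in B$. Let $\bar\psi_v$ be the mean of
$\psi_v$ with respect to $\alpha(x)\,dx$ or $\beta(y)\,dy$, respectively. By
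Jensen's inequality, $\bar\psi_v\ge0$. With $\phi_v=\psi_v-\bar\psi_v$ we have
\[
t(F,W)=\exp\Bigl(\sum_v\bar\psi_v\Bigr)\,t(F,1+U,\phi)\ge t(F,1+U,\phi).
\]

Let $c_1=\min(c_0,1)/4$. In case (b), Theorem \ref{THM:SMALL} applies. In case
(a), Proposition \ref{PROP:LARGE} applies if $d\lambda>4$. Otherwise
$\Delta\le4MK/\eps$, so $\Delta\eps^2K^{14}\le4M\eps K^{15}\le c_0$, and
Theorem \ref{THM:SMALL} applies again.
\end{proof}

For fixed $K$, the two ranges of degrees in this proof overlap widely.
Proposition \ref{PROP:LARGE} starts at $d$ of order $1/\eps$, while Theorem
\ref{THM:SMALL} reaches $\Delta$ of order $1/\eps^2$. So for bounded $K$, a
uniform radius also exists for any class of bigraphs in which $\Delta$ is
bounded by a function $o(d^2)$ of the average degree.

\subsection{Variations}

We give three settings in which $K$ is under control. With $M=1$, the first two
prove Theorem \ref{THM:INTRO}; its assertion about equality follows from the
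strict inequality in Theorem \ref{THM:MAIN} and the remark on the case
$\lambda=0$. Below, $c>0$ is a small absolute constant.

\begin{corollary}\label{COR:MATRIX}
Let $W$ be given by an $N\times N$ matrix with entries in $[1,1+\delta]$. If
$\delta\le c/(MN^{15})$, then \eqref{EQ:SID} holds for every bigraph with
$\Delta\le Md$. If $\delta\le c/(N^7\sqrt\Delta)$, then it holds for every
bigraph with maximum degree at most $\Delta$.
\end{corollary}

\begin{proof}
After normalization, $W$, $\alpha$ and $\beta$ take values between
$(1+\delta)^{-1}$ and $1+\delta$. So $\eps\le7\delta$, and each of the $N$
intervals has measure at least $1/(2N)$ under $\alpha(x)\,dx$ and
$\beta(y)\,dy$. Testing $U$ on the indicators of two such intervals, we get
$\lambda\ge\eps/(2N)$. So $K\le2N$, and Theorem \ref{THM:MAIN} applies.
\end{proof}

\begin{corollary}\label{COR:SMOOTH}
If $W-1$ has norm $\delta\le c/M$ in $C^{15}([0,1]^2)$, then \eqref{EQ:SID}
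holds for every bigraph with $\Delta\le Md$.
\end{corollary}

\begin{proof}
The balanced part $U$ has $C^{15}$ norm $O(\delta)$. Fix a bounded function
$\kappa$ on $[0,1]$ with $\int\kappa=1$ and $\int t^j\kappa(t)\,dt=0$ for
$1\le j\le14$. For $0<h\le1/2$, Taylor's formula gives
\[
U(x,y)=\iint U(x\pm ht,\,y\pm ht')\,\kappa(t)\kappa(t')\,dt\,dt'
+O(\delta h^{15}),
\]
where the signs are chosen so that we stay in the square. The integral has the
form $\langle f,Ug\rangle$ with $\|f\|_2,\|g\|_2=O(h^{-1/2})$. Hence
$\eps\le C\lambda/h+C\delta h^{15}$. Since $\eps=O(\delta)$, we can enlarge $C$
so that some $h\le1/2$ satisfies $C\delta h^{15}=\eps/2$. Then $K\le2C/h$, and
so $\eps K^{15}=O(\delta)$. Theorem \ref{THM:MAIN}(a) applies.
\end{proof}

No smoothness is needed if we fix the direction of the perturbation.

\begin{corollary}\label{COR:DIRECTION}
For every bounded measurable $Z:[0,1]^2\to\R$ with $\int Z=0$ there is a
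$c_Z>0$ with the following property. We have $t(F,1+\tau Z)\ge1$ for every
bigraph $F$ with at least one edge and every real $\tau$ with
\[
|\tau|\le c_Z\max\Bigl(\frac d\Delta,\ \frac1{\sqrt\Delta}\Bigr).
\]
\end{corollary}

\begin{proof}
Write $Z=Z_0+f(x)+g(y)$, where $f$ and $g$ are the marginals of $Z$. The
balanced part of $1+\tau Z$ is
\[
U_\tau=\frac{\tau Z_0-\tau^2f(x)g(y)}{(1+\tau f(x))(1+\tau g(y))},
\]
so $\eps=O(|\tau|\,\|Z\|_\infty)$ for small $\tau$. If $Z_0$ is not zero almost
everywhere, then $U_\tau/\tau\to Z_0$ uniformly as $\tau\to0$. Otherwise we may
assume that $Z_0=0$ everywhere, and then $U_\tau/\tau^2\to-f(x)g(y)$ uniformly.
The two underlying measures have densities tending uniformly to $1$. So either
$\lambda=0$, or $K$ stays bounded as $\tau\to0$. Apply Theorem \ref{THM:MAIN}
with $M=\Delta/d$.
\end{proof}

\subsection{Graphic form}

The adjacency matrix of a simple graph is not close to a constant in the sense
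used here, but the results apply to it after a random thinning of $F$. Let
$F_\tau$ be the random subgraph of $F$ in which each edge is kept independently
with probability $\tau$.

\begin{corollary}\label{COR:GRAPH}
Let $G$ be any graph with $N$ nodes and $p=t(K_2,G)>0$, and let
$0\le\tau\le cpN^{-15}$. Then for every regular bigraph $F$,
\[
\E\,\frac{t(F_\tau,G)}{p^{|E(F_\tau)|}}\ge1 .
\]
\end{corollary}

\begin{proof}
Let $W_G$ be the step function of $G$, and put $W=1-\tau+\tau W_G/p$. Then
$\int W=1$, and the left side equals $t(F,W)$. The ratio of any two values of
$W$ is at most $1+2\tau/p$, so Corollary \ref{COR:MATRIX} applies after
scaling.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFS}
D.~Conlon, J.~Fox and B.~Sudakov: An approximate version of Sidorenko's
conjecture, {\it Geom. Funct. Anal.} {\bf 20} (2010), 1354--1366.

\bibitem{Csi}
P.~Csikv\'ari: Extremal regular graphs: the case of the infinite regular tree,
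arXiv:1612.01295.

\bibitem{CL}
P.~Csikv\'ari and Z.~Lin: Sidorenko's conjecture, colorings and independent
sets, {\it Electron. J. Combin.} {\bf 24} (2017).

\bibitem{FW}
J.~Fox and F.~Wei: On the local approach to Sidorenko's conjecture,
{\it Electron. Notes Discrete Math.} {\bf 61} (2017), 459--465.

\bibitem{Haj}
J.~H\'ajek: Asymptotic normality of simple linear rank statistics under
alternatives, {\it Ann. Math. Statist.} {\bf 39} (1968), 325--346.

\bibitem{LS}
J.~L.~X.~Li and B.~Szegedy: On the logarithmic calculus and Sidorenko's
conjecture, arXiv:1107.1153.

\bibitem{Lov}
L.~Lov\'asz: Subgraph densities in signed graphons and the local
Simonovits--Sidorenko conjecture, {\it Electron. J. Combin.} {\bf 18} (2011);
arXiv:1004.3026.

\bibitem{MM}
M.~M\'ezard and A.~Montanari: {\it Information, Physics, and Computation},
Oxford University Press, 2009.

\bibitem{OAI}
OpenAI: A counterexample to Sidorenko's conjecture, preprint, September 2026,
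\texttt{github.com/openai/math}.

\bibitem{Ruo}
N.~Ruozzi: The Bethe partition function of log-supermodular graphical models,
arXiv:1202.6035.

\bibitem{Sid}
A.~Sidorenko: A correlation inequality for bipartite graphs,
{\it Graphs Combin.} {\bf 9} (1993), 201--204.

\bibitem{Sim}
M.~Simonovits: Extremal graph problems, degenerate extremal problems, and
supersaturated graphs, in: {\it Progress in Graph Theory (Waterloo, 1982)},
Academic Press, 1984, 419--437.

\end{thebibliography}

\end{document}
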